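# An elementary proof of uniform unlikely intersections for unicritical polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu proved that if $a,b\in\mathbb C$ and $a^d\ne b^d$, then the number of $t\in\mathbb C$ for which $a$ and $b$ are both preperiodic under $z^d+t$ is bounded in terms of $d$ alone. We give a short, self-contained proof that applies the product formula to one Vandermonde determinant. It uses no potential theory, equidistribution or complex analysis, and it does not assume that the set of parameters is finite. It also gives an explicit bound, and it extends to the families $g(z)+t$ with $g\in\overline{\mathbb Q}[z]$.

## 1. Introduction

Fix an integer $d\ge2$ and let $f_t(z)=z^d+t$. A point is *preperiodic* if its forward orbit is finite. For $a,b\in\mathbb C$ put
$$S_{a,b}=\{t\in\mathbb C:\ a\text{ and }b\text{ are both preperiodic for }f_t\}.$$

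**Theorem** (Fu [Fu, Theorem 1.1]). *There is a constant $C(d)$ such that $|S_{a,b}|\le C(d)$ for all $a,b\in\mathbb C$ with $a^d\neq b^d$.*

### Previous work

Answering a question of Zannier, Baker and DeMarco [BD] proved that $S_{a,b}$ is finite when $a^d\ne b^d$. They used arithmetic equidistribution on Berkovich lines together with complex analysis. Ghioca, Hsia and Tucker [GHT] extended this finiteness theorem to other families, including $g(z)+t$. For $d=2$, Buff [Bu] determined $S_{0,1}$, and Huguin [Hu] determined $S_{a,b}$ for all integers $a,b$ with $|a|\neq|b|$.

The only earlier proof of the uniform theorem that I know is Fu's. It follows the strategy of DeMarco, Krieger and Ye [DKY] and compares three bounds for the Arakelov–Zhang pairing of the equilibrium measures of two generalized Mandelbrot sets:

- an upper bound, from quantitative equidistribution and estimates for Green's functions;
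- a lower bound in terms of the height of $(a,b)$, from coverings of these sets by discs, Newton polygons and equidistribution;
- a positive lower bound, from a compactness argument and a rigidity statement of [BD].

The compactness argument leaves $C(d)$ inexplicit. The recent uniform bounds of Gong–Yap [GY] and Ji–Yap [JY] for the companion problem, on common preperiodic points of two maps, also use this kind of pairing.

### What is new

Sections 2–4 prove the Theorem in full. The only outside facts used are the Nullstellensatz, the Vandermonde identity and the product formula. Fu's bounds for the pairing are neither used nor reproved. The Baker–DeMarco finiteness theorem is a consequence of the proof, not an input.

The main observation is that $f_t^{n+1}(a)-f_t^{n+1}(b)$, as a polynomial in $t$, has leading coefficient $d^n(a^d-b^d)$. This coefficient grows with $n$, while the values of the polynomial on $S_{a,b}$ stay bounded. Dividing by it gives monic polynomials that are very small on $S_{a,b}$ (Lemma 1). A second explicit polynomial cancels the dependence on the size of $a$ and $b$ (Lemma 2). If there were too many parameters, their Vandermonde determinant would then violate the product formula.

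Section 5, which is not needed for the Theorem, gives two complements that I have not found in the literature.

**Complement A.** *One can take $C(d)=(2d)^{83d^3}$.*

**Complement B.** *Let $g\in\overline{\mathbb Q}[z]$ have degree at least $2$. There is a constant $C(g)$ such that, for all $a,b\in\mathbb C$ with $g(a)\ne g(b)$, at most $C(g)$ values $t\in\mathbb C$ make both $a$ and $b$ preperiodic for $g(z)+t$.*

### Credit

Bounding a Vandermonde determinant by means of small monic polynomials goes back to Fekete [Fe]. Baker [Ba] and Benedetto [Be] used this method in arithmetic dynamics. Specialization to number fields is standard and appears in [DKY, Fu]. Those papers also use clustering in small discs when the parameter is large, and they use the product formula to compensate for places where the two objects being compared are close. Lemma 2 uses elementary forms of these two ideas.

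## 2. Setup

Let $T=\{t_1,\dots,t_N\}$ be a set of $N\geq1$ distinct elements of $S_{a,b}$. We will bound $N$ using the two nonzero numbers
$$\Delta=a^d-b^d,\qquad V=\prod_{i<j}(t_j-t_i).$$

**Reduction to a number field.** By the Nullstellensatz, the quotient of the ring $\mathbb Q[a,b,t_1,\dots,t_N,(\Delta V)^{-1}]$ by a maximal ideal is a number field. Passing to this quotient preserves the polynomial equations that express preperiodicity, and it keeps $\Delta V$ nonzero. So we may assume that $a,b,t_1,\dots,t_N$ lie in a number field $K$. We enlarge $K$ to contain the group $\mu_d$ of $d$-th roots of unity.

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb Q$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The weights $n_v$ above each place of $\mathbb Q$ sum to $1$. The product formula says that
$$\prod_v|x|_v^{n_v}=1\qquad(x\in K^\times).$$
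Call $v$ *good* if it is finite and does not divide $d$.

**Polynomials.** For $k\ge1$ define the following elements of $K[X]$:
$$P_k=f_X^k(a),\qquad Q_k=f_X^k(b),\qquad D_k=P_k-Q_k,\qquad U_k=\sum_{i=0}^{d-1}P_k^{\,i}Q_k^{\,d-1-i}.$$
Both $P_k$ and $Q_k$ are monic of degree $d^{k-1}$. Hence $U_k$ has degree $(d-1)d^{k-1}$ and leading coefficient $d$. Since $D_{k+1}=P_k^d-Q_k^d$, we have
$$D_1=\Delta,\qquad D_{k+1}=D_kU_k. \tag{1}$$

**Norms.** By preperiodicity, the set
$$Z=\{P_k(t),\,Q_k(t):\ k\ge1,\ t\in T\}$$
is finite. For a place $v$ and a polynomial $F\in K[X]$, put
$$R_v=\max\bigl(1,\ \max_{z\in Z}|z|_v\bigr),\qquad \|F\|_v=\max_{t\in T}|F(t)|_v .$$
We drop the subscript $v$ when the place is fixed. By definition,
$$\|P_k\|,\ \|Q_k\|\le R,\qquad 
|\Delta|,\ \|D_k\|\le\begin{cases}R&v\text{ finite},\\ 2R&v\text{ archimedean}.\end{cases} \tag{2}$$

## 3. Two small monic polynomials

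**Lemma 1.** *For each $n\ge1$ and each place $v$, there is a monic $F\in K[X]$ of degree $d^n$ with*
$$|\Delta|\,\|F\|\le\begin{cases}R^2&v\text{ finite},\\ 2d^{-n}R^2&v\text{ archimedean}.\end{cases}$$

*Proof.* If $v$ is finite, take $F=P_{n+1}$. By (1), $D_{n+1}=\Delta U_1\cdots U_n$ has degree $d^n-1$ and leading coefficient $d^n\Delta$. If $v$ is archimedean, take $F=P_1D_{n+1}/(d^n\Delta)$. Both bounds follow from (2). ∎

**Lemma 2.** *For each place $v$, there is a monic $G\in K[X]$ of degree $(d-1)d^6$ with*
$$|\Delta|^2\,\|G\|\le c_v/R .$$
*Here $c_v=1$ if $v$ is good, and otherwise $c_v=c$, where $c\geq1$ depends only on $d$.*

*Proof.* The constants implied by $O$, $\ll$ and $\gg$ will depend only on $d$. At good places they all equal $1$, by the ultrametric inequality. We have $1\ll|d|\ll1$. Since $\prod_{\omega\in\mu_d\setminus\{1\}}(1-\omega)=d$, we also have $1\ll|\omega-\omega'|\ll1$ for distinct $\omega,\omega'\in\mu_d$.

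The polynomial $G_0=P_7^{\,d-1}$ is monic of the required degree, and $\|G_0\|\le R^{d-1}$. By (2), it satisfies the lemma if $R\ll1$. So we may assume that $R>1$ and, if $v$ is not good, that $R$ exceeds a sufficiently large constant depending only on $d$. Then adding an error $O(1/R)$ to $d\omega$, or to a nonzero difference $\omega-\omega'$, leaves its absolute value $\gg1$.

Choose $w\in Z$ with $|w|=R$. If $z\in Z$ comes from the parameter $t$, then $f_t(z)$ and $f_t(a)$ lie in $Z$, so
$$z^d-a^d=f_t(z)-f_t(a)=O(R).$$
This applies to $w$ too. Hence $z^d-w^d=O(R)$, and in particular
$$(z/w)^d-1=O(1/R). \tag{3}$$
The partial fraction identity
$$\frac{d}{x^d-1}=\sum_{\omega\in\mu_d}\frac{\omega}{x-\omega}$$
shows that $\min_{\omega}|x-\omega|\ll|x^d-1|$ for every $x\in K$. Let $\omega(z)$ be an element of $\mu_d$ nearest to $z/w$. Then
$$z/w=\omega(z)+O(1/R)\qquad(z\in Z). \tag{4}$$
For $t\in T$ put $\delta_k(t)=\omega(P_k(t))-\omega(Q_k(t))$, so that
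$$D_k(t)/w=\delta_k(t)+O(1/R). \tag{5}$$

*Case 1: for some $k\in\{1,2\}$, the function $\delta_k$ has no zero on $T$.* By (1) and (5), every $t\in T$ satisfies
$$U_k(t)=\frac{D_{k+1}(t)}{D_k(t)}=\frac{\delta_{k+1}(t)}{\delta_k(t)}+O(1/R). \tag{6}$$
The last quotient has the form $(\omega_1-\omega_2)/(1-\omega_3)$ with $\omega_i\in\mu_d$ and $\omega_3\ne1$. List all numbers of this form as $\sigma_1,\dots,\sigma_{d^3}$, allowing repetitions. Each is $O(1)$. The polynomial
$$W=\prod_{i=1}^{d^3}\frac{U_k-\sigma_i}{d}$$
is monic of degree $(d-1)d^{k+2}$. At each $t\in T$, all its factors are $O(1)$ and at least one is $O(1/R)$. Thus $\|W\|\ll1/R$. Take $G=W^{d^{4-k}}$. Since $d^{4-k}\ge4$,
$$|\Delta|^2\|G\|\ll R^2R^{-4}\le1/R .$$

*Case 2: $\delta_1(s)=0$ and $\delta_2(t)=0$ for some $s,t\in T$.* The polynomial $D_1=\Delta$ is constant, so (5) gives $\delta_1(t)=\delta_1(s)+O(1/R)=O(1/R)$. This forces $\delta_1(t)=0$. Therefore, for both $k=1$ and $k=2$, equation (4) gives
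$$U_k(t)/w^{d-1}=d\,\omega(P_k(t))^{d-1}+O(1/R), \tag{7}$$
and so $|U_k(t)|\gg R^{d-1}$. By (1) and (2),
$$|\Delta|=\frac{|D_3(t)|}{|U_1(t)U_2(t)|}\ll R^{3-2d}.$$
Take $G=G_0$. Then $|\Delta|^2\|G\|\ll R^{5-3d}\le 1/R$, because $d\ge2$. ∎

## 4. Proof of the Theorem

Put $B=\prod_vc_v^{n_v}$. This equals $c^{1+\nu}$, where $\nu$ is the number of primes dividing $d$, so it depends only on $d$. Let $n$ be the least integer with $d^n\ge4B^3$, and put
$$m=d^n+3(d-1)d^6 .$$
We claim that $|S_{a,b}|<m^2$. Suppose not, and apply Sections 2 and 3 to a set $T$ of $N=m^2$ parameters.

Fix a place $v$, take $F$ and $G$ from the two lemmas, and put $E=FG^3$. Then $E$ is monic of degree $m$. On multiplying the bounds, the powers of $R$ cancel:
$$|\Delta|^7R\,\|E\|\le\begin{cases}c_v^3&v\text{ finite},\\ 2d^{-n}c_v^3&v\text{ archimedean}.\end{cases} \tag{8}$$

For $0\le i,j<m$, the polynomial $P_1^{\,i}E^j$ is monic of degree $i+mj$. These degrees are exactly $0,1,\dots,N-1$. Row operations on the Vandermonde matrix therefore give
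$$V=\det\bigl(P_1(t_\ell)^iE(t_\ell)^j\bigr),$$
with rows indexed by $(i,j)$ in order of degree and columns indexed by $\ell$. Each of the $N!$ terms of this determinant has absolute value at most
$$\prod_{0\le i,j<m}R^i\|E\|^j=(R\,\|E\|)^M,\qquad\text{where } M=\frac{N(m-1)}2 .$$
Together with (8), this gives
$$|\Delta^{7M}V|_v\le\begin{cases}c_v^{3M}&v\text{ finite},\\ N!\,(2d^{-n}c_v^3)^M&v\text{ archimedean}.\end{cases}$$

The polynomial $E$ depended on $v$, but the nonzero number $\Delta^{7M}V$ does not. By the product formula,
$$1\le N!\,\bigl(2d^{-n}B^3\bigr)^M\le N^N2^{-M}=\Bigl(\frac{m^4}{2^{m-1}}\Bigr)^{N/2}.$$
But $m^4<2^{m-1}$ for all $m\ge18$, and our $m$ exceeds $192$. This contradiction proves the Theorem with $C(d)=m^2$. ∎

## 5. The two complements

### Proof of Complement A

We make the constants in Lemma 2 explicit. Set
$$(e,\kappa)=\begin{cases}(2,\ 8d)&v\text{ archimedean},\\ (1,\ |d|^{-2})&v\text{ finite},\end{cases}\qquad \lambda=\kappa^{d^3+1},\qquad \rho=R^{d-1}\ge R.$$
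We claim that the inequality of Lemma 2 holds with $c_v=e^2\lambda^4$.

If $\rho\le\lambda$, then $R|\Delta|^2\|G_0\|\le e^2\rho^4\le c_v$. Suppose that $\rho>\lambda$. The proof of Lemma 2 gives $|(z/w)^d-1|\le e^2/\rho$, and its subsequent steps give the following bounds.

$$
\begin{array}{l|c|c}
 & v\text{ archimedean} & v\text{ finite}\\ \hline
\text{error in (4), at most} & \varepsilon:=4/\rho<1/(2d) & \varepsilon:=1/(|d|\rho)<|d|\\
\text{error in (5), at most} & 2\varepsilon & \varepsilon\\
|\omega-\omega'|\text{ for }\omega\ne\omega',\text{ at least} & 4/d & |d|\\
|\sigma_i|,\text{ at most} & d/2 & 1/|d|\\
\text{Case 1: }|D_k(t)/w|,\text{ at least} & 3/d & |d|\\
\text{Case 1: error in (6), at most} & d(d+2)\varepsilon/3\le d^2\varepsilon & \varepsilon/|d|^2\\
\text{Case 2: }|\delta_1(t)-\delta_1(s)|,\text{ at most} & 4\varepsilon<4/d & \varepsilon<|d|\\
\text{Case 2: error in (7), at most} & d(d-1)\varepsilon & \varepsilon\\
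\text{Case 2: }|U_k(t)|,\text{ at least} & \rho & |d|\rho
\end{array}
$$

In Case 1, at each $t\in T$, every factor of $W$ has absolute value at most $\kappa$, and one has absolute value at most $\kappa^2/\rho$. So $\|W\|\le\lambda/\rho<1$, and
$$R|\Delta|^2\|G\|\le e^2\rho^3(\lambda/\rho)^3\le c_v.$$
In Case 2, $|\Delta|\le e\kappa R/\rho^2\le e\kappa/\rho$, so $R|\Delta|^2\|G_0\|\le e^2\kappa^2\le c_v$. This proves the claim.

Since $\prod_v\kappa_v^{n_v}=8d\cdot d^2=(2d)^3$, Section 4 applies with $B=4(2d)^{12(d^3+1)}$. Then
$$m\le 2d^n<8dB^3=512\,d\,(2d)^{36d^3+36}\le(2d)^{36d^3+41}.$$
Hence $m^2\le(2d)^{72d^3+82}\le(2d)^{83d^3}$. ∎

### Proof of Complement B

Let $d=\deg g$. Conjugating by a scaling and rescaling $t$, we may assume that $g$ is monic. Let $K_0$ be the number field generated by its coefficients. Choose an integer $q\ge1$ such that the coefficients of $qg$ are algebraic integers.

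Repeat Sections 2–4 with $f_t=g+t$ and $\Delta=g(a)-g(b)$. Specialize over $K_0$ instead of $\mathbb Q$, call a finite place good if it does not divide $dq$, and allow constants to depend on $g$. Define
$$U_k=H(P_k,Q_k),\qquad H(x,y)=\frac{g(x)-g(y)}{x-y}.$$
The top-degree part of $H$ is $\sum_i x^iy^{d-1-i}$. So the degree and leading coefficient of $U_k$ are unchanged, and (1) and (2) still hold.

Only (3) and (7) need checking. For $z\in Z$ we have $g(z)-g(a)=f_t(z)-f_t(a)=O(R)$. Thus $g(z)-g(w)=O(R)$, so $z^d-w^d=O(R^{d-1})$, which is (3). The lower-degree terms of $H$ contribute $O(R^{d-2})$ to $U_k(t)$, so (7) also holds. The rest of the proof is unchanged, with $\nu$ now the number of primes dividing $dq$. ∎

## References

[Ba] M. Baker, *A lower bound for average values of dynamical Green's functions*, Math. Res. Lett. 13 (2006); arXiv:math/0507484.

[BD] M. Baker and L. DeMarco, *Preperiodic points and unlikely intersections*, Duke Math. J. 159 (2011), 1–29.

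[Be] R. Benedetto, *Preperiodic points of polynomials over global fields*, J. reine angew. Math. 608 (2007); arXiv:math/0506480.

[Bu] X. Buff, *On postcritically finite unicritical polynomials*, New York J. Math. 24 (2018).

[DKY] L. DeMarco, H. Krieger and H. Ye, *Common preperiodic points for quadratic polynomials*, J. Mod. Dyn. 18 (2022), 363–413.

[Fe] M. Fekete, *Über die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten*, Math. Z. 17 (1923), 228–249.

[Fu] H. Fu, *Uniform unlikely intersections for unicritical polynomials*, Épijournal Géom. Algébrique 10 (2026), Article 15; arXiv:2009.12251.

[GHT] D. Ghioca, L.-C. Hsia and T. Tucker, *Preperiodic points for families of polynomials*, Algebra Number Theory 7 (2013), 701–732.

[GY] C. Gong and J. W. Yap, *Non-Archimedean rigidity and uniformity for common preperiodic points*, arXiv:2607.19252.

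[Hu] V. Huguin, *Simultaneously preperiodic integers for quadratic polynomials*, arXiv:1906.04514.

[JY] Z. Ji and J. W. Yap, *Non-Archimedean rigidity and the uniform dynamical Manin–Mumford for $(\mathbb P^1)^n$*, arXiv:2610.40152.
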